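\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\MKN}{\mathrm{MKN}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\Mb}{\widetilde{\mathrm{MKN}}(\la)}
\newcommand{\Ms}{\mathrm{MKN}^*(\la)}

\begin{document}

\title[Microlocal Kakeya--Nikodym estimates in the full range]{Microlocal Kakeya--Nikodym estimates in the full range on manifolds of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
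Gao, Wu and Xi proved anisotropic microlocal Kakeya--Nikodym estimates for spectral projectors on $n$-manifolds of constant sectional curvature when $p\ge2\frac{3n+2}{3n-2}$. In dimension three we prove their estimate down to the optimal exponent $p=3$. In every dimension $n\ge3$ we reach the optimal exponent $\frac{2n}{n-1}$ with a norm that tests arbitrary unions of tubes, and we show that for $n\ge4$ a norm that tests only boxes cannot do so. The main step is a reverse square function estimate for spectral projectors, which we derive from the recently proved estimate for the paraboloid. The same results hold for extension operators of strictly convex hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kakeya--Nikodym estimates for eigenfunctions}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, scaled to have injectivity radius at least $10$. Take a Schwartz function $\chi$ with $\chi(0)=1$ and $\operatorname{supp}\widehat\chi\subset(\frac12,1)$, and put $\chi_\la=\chi(\la-\sqrt{-\Delta_g})$. Then $\chi_\la e_\la=e_\la$ for every eigenfunction of frequency $\la$. We write
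\[
p_*=\frac{2n}{n-1},\qquad p_c=\frac{2(n+1)}{n-1}.
\]
Sogge \cite{So88} proved that $\|\chi_\la f\|_{p_c}\lesssim\la^{1/p_c}\|f\|_2$. Below $p_c$, large $L^p$ norms are caused by concentration along geodesics. Following Bourgain \cite{Bo} and Sogge \cite{So11}, Blair and Sogge \cite{BS15,BS17} expressed this through inequalities of the form
\begin{equation}\label{main}
\|\chi_\la f\|_{L^p(M)}\lesssim_\e\la^{\frac{n-1}2-\frac np+\e}\,\|f\|_2^{2-\frac{p_c}p}\,\|f\|_X^{\frac{p_c}p-1},
\end{equation}
which they obtained for $2\frac{n+2}n<p<p_c$. The norm $X$ measures concentration in one of two ways. The Kakeya--Nikodym norm $\KN(\la)$ is the largest $L^2$ average over a $\la^{-1/2}$-tube about a unit geodesic. The microlocal norm $\MKN(\la)$ counts only the wave-packets that travel along the tube, and allows tubes of every larger width.

Gao, Wu and Xi \cite[Theorem 1.2]{GWX} proved \eqref{main} with $X=\MKN(\la)$ for $2\frac{3n+1}{3n-3}\le p\le p_c$, and this range is optimal on general manifolds. For constant sectional curvature they worked in charts where geodesics are straight, and replaced tubes by $1\times s_1\times\dots\times s_{n-1}$ boxes:
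\[
\|f\|_{\Mb}=\sup_\Box\,(s_1\cdots s_{n-1})^{-1/2}\|f_\Box\|_2 .
\]
Here $f_\Box$ is the part of $f$ that travels inside $\Box$, and $\la^{-1/2+\e_0}\le s_i\le1$. With this norm they reached $p\ge2\frac{3n+2}{3n-2}$, which is $p\ge22/7$ when $n=3$.

For eigenfunctions and $X=\KN(\la)$, Liu and Xi \cite{LX} have since obtained the whole range $p\ge p_*$, and the optimal power of that norm is found in \cite{End}. These results do not give microlocal bounds, because the microlocal norms can be far smaller. For the normalized zonal harmonic on $\mathbb S^n$ they are bounded, while the $\KN(\la)$ norm is about $\la^{(n-2)/4}$.

Our first theorem settles the three-dimensional case. As in \cite{GWX}, the parameter $\e_0$ is always small in terms of $\e$ and $n$.

\begin{theorem}[Dimension three]\label{thm3}
Let $M$ have dimension $3$ and constant sectional curvature. Then \eqref{main} holds with $X=\Mb$ for all $3\le p\le4$. In particular,
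\[
\|e_\la\|_{L^3(M)}\lesssim_\e\la^\e\,\|e_\la\|_{L^2(M)}^{2/3}\,\|e_\la\|_{\Mb}^{1/3}.
\]
\end{theorem}

In higher dimensions we enlarge the class of test sets. Write $f=\sum_Tf_T$ as a sum of wave-packets on tubes $T$ of width about $\la^{-1/2+\e_0}$, and set
\begin{equation}\label{star}
\|f\|_{\Ms}^2=\sup_U\frac1{|U|}\sum_{T\subset U}\|f_T\|_2^2,
\end{equation}
where $U$ runs over finite unions of these tubes. Taking convex sets $U$ instead would give back the box norm.

\begin{theorem}[All dimensions]\label{thmn}
Let $M$ have dimension $n\ge3$ and constant sectional curvature. Then \eqref{main} holds with $X=\Ms$ for all $p_*\le p\le p_c$.
\end{theorem}

Both ranges are optimal, and the change of norm for $n\ge4$ is forced.

\begin{theorem}[Necessary conditions]\label{thmsharp}
Let $M$ have constant sectional curvature and let $2\le p\le p_c$. If \eqref{main} holds for every $\e>0$ with $X=\Mb$ or $X=\Ms$, then $p\ge p_*$. If it holds with $X=\Mb$, then also
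\[
p\ge\frac{74}{27}\quad(n=4),\qquad p\ge2+\frac{16}{7(n-1)}\quad(n\ge5).
\]
These last two exponents are strictly larger than $p_*$.
\end{theorem}

\subsection{Fourier extension operators}
Let $\psi$ be smooth with positive-definite Hessian near the closed unit ball of $\R^{n-1}$, and let
\[
E_\Sigma f(z,t)=\int_{|\xi|\le1}e^{2\pi i(z\cdot\xi+t\psi(\xi))}f(\xi)\,d\xi .
\]
The same proof gives the following. The case $n=3$, $X=\Mb$ is \cite[Conjecture 1.2]{GWX}.

\begin{theorem}[Extension operators]\label{thmE}
Let $X=\Ms$ and $n\ge3$, or let $X=\Mb$ and $n=3$. For $p_*\le p\le p_c$,
\[
\|E_\Sigma f\|_{L^p(B_\la)}\lesssim_\e\la^\e\,\|f\|_2^{2-\frac{p_c}p}\,\|f\|_X^{\frac{p_c}p-1}.
\]
The necessary conditions of Theorem \ref{thmsharp} apply to this inequality as well.
\end{theorem}

\subsection{Discussion and remarks}
We use two deep Euclidean theorems, both quoted from recent preprints and stated in Section \ref{sec:tools}. The first is the reverse square function estimate for the paraboloid, proved by Temur \cite{Te} after OpenAI's work on restriction and local smoothing (see \cite{OA1,Ch}). The second, needed only for the box norm when $n=3$, is the Kakeya theorem of Wang and Zahl \cite{WZ}.

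For the paraboloid, Theorem \ref{thmE} follows quickly from these inputs. When $n=3$ it is also close to the packet theorem of \cite{OA1}, which bounds a cubic norm by concentration in ellipses for translation-invariant phases. Our main contribution is the passage to the variable-coefficient operator $\chi_\la$.

Straightening the geodesics does not turn the phase $d_g(x,y)$ into that of the paraboloid. However, for wave-packets that are close in phase space, the two phases differ by an essentially common function. We shorten the tubes by a small power of $\la$ at a time. In one such step only nearby packets are merged, so the square function does not see these common phases. We can then apply the Euclidean estimate to all groups of packets at once.

Propagating a norm of packet coefficients through many scales is an idea from \cite{OA1}. Local approximation by a translation-invariant model is standard in decoupling \cite{BHS}. The norm \eqref{star} is modelled on the open-set Carleson condition of Chang and Fefferman \cite{CF}. Ruled quadrics are well-known obstructions in the Kakeya problem \cite{Ta05,GZ}, and \cite[Remark 1.4]{GWX} anticipates that algebraic sets should matter here.

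\begin{remark}
For $n\ge4$ we do not determine the exact threshold for the box norm. It lies between the exponent of Theorem \ref{thmsharp} and $2\frac{3n+2}{3n-2}$. Nor do we prove that semialgebraic sets of bounded complexity suffice in \eqref{star}.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:wave} sets up the wave-packets and reduces the positive results to two propositions. These are proved in Sections \ref{sec:sq} and \ref{sec:inc}. Section \ref{sec:ex} contains the examples.

\subsection*{Notation}
We put $d=n-1$ and $q=p_*/2=n/(n-1)$, so that $q'=n$. Points are $x=(z,t)\in\R^d\times\R$. A line is written $\ell(t)=a+tv$, with \emph{intercept} $a$ and \emph{slope} $v$. The dilate of a tube $T$ by $L$ about its center is $LT$. An error is \emph{negligible} if it is $O(\la^{-N}\|f\|_2)$ for every $N$. Implicit constants may depend on $\e_0$, and $\la$ is large.

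\section{Wave-packet decompositions and preliminaries}\label{sec:wave}

Let $s$ be the smallest dyadic number with $s\ge\la^{-1/2+\e_0}$. For $a,v\in s\Z^d$ we have the tube
\[
T=\{(z,t):|t|\le1,\ |z-a-tv|_\infty\le s\}.
\]
Both of our operators will be put in the form
\begin{equation}\label{T}
\cT f(x)=\la^{d/2}\int e^{i\la\varphi(x,y)}A(x,y)f(y)\,dy,
\end{equation}
with $A$ smooth and compactly supported, uniformly in $\la$.

\subsection{Spectral projectors}
By \cite[Lemma 5.1.3]{So17} and a partition of unity, $\chi_\la$ is, up to a negligible error, a finite sum of operators \eqref{T}. In each of them $\varphi=d_g$, and $A$ is supported near a pair $(x^0,y^0)$ of distinct points. We use a chart in which geodesics are lines and $x^0,y^0$ lie on the $t$-axis in $|t|<1$.

A covector of size $\sim\la$ determines a line. The piece $f_T$ is obtained from $f$ by a pseudodifferential cutoff that confines the intercept and slope of this line to $O(s)$-cubes about $a$ and $v$. The piece $f_\Box$ is obtained by confining them to two translates of one $s_1\times\dots\times s_d$ rectangle. See \cite[Section 2.2]{GWX}. Norms on $M$ are maxima over the finitely many charts.

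We also fix the reference phase $\phi(x,\xi)=d_g(x,(\xi,t^0))$, where $t^0$ is the height of $y^0$, and put $\nu(x,\xi)=(z-\xi)/(t-t^0)$.

\subsection{Extension operators}
We take $\varphi(x,\xi)=\phi(x,\xi)=z\cdot\xi+t\psi(\xi)$ and $\nu(x,\xi)=-\nabla\psi(\xi)$. Then $\cT f(x)$ is a cutoff times $\la^{d/2}E_\Sigma f(\la x/2\pi)$. The pieces $f_T$ and $f_\Box$ are again defined by cutoffs in intercept and slope. For a general $\psi$ the angular cutoff is thus taken in the variable $-\nabla\psi(\xi)$. This is what makes $E_\Sigma f_\Box$ concentrate on a box, as the definition in \cite{GWX} requires.

\subsection{Unified notation}
We make the usual reductions. In the first case $f$ has frequency $\sim\la$, and in the second we discard the packets that miss a fixed ball. Then all tubes lie in a bounded set, $\|f\|_2$ is bounded by each of our norms, and negligible errors can be ignored. Up to such errors, the following standard facts hold \cite[Section 2]{GWX}.
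\begin{itemize}
\item[(W1)] $f=\sum_Tf_T$ and $\sum_T\|f_T\|_2^2\lesssim\|f\|_2^2$.
\item[(W2)] $\cT f_T$ is supported in $CT$.
\item[(W3)] $f_T$ is supported in a set of measure $O(s^d)$. This set is $CT$ in the first case, and the $O(s)$-ball about the frequency with slope $v$ in the second.
\end{itemize}
We need three properties of the reference phase.
\begin{itemize}
\item[(P1)] $\partial_\xi\nu$ is invertible, and every relevant line $\ell$ has a frequency $\xi_\ell$ such that $\nu(x,\xi_\ell)$ is the slope of $\ell$ for all $x\in\ell$.
\item[(P2)] $(\partial_t+\nu\cdot\nabla_z)\partial_\xi\phi=0$. Hence $\partial_\xi\phi(\cdot,\xi_\ell)$ is constant on $\ell$.
\item[(P3)] The matrix $H=(\partial_\xi\nabla_z\phi)(\partial_\xi\nu)^{-1}$ is symmetric and definite.
\end{itemize}
For the extension operator these are immediate, with $H=-(\nabla^2\psi)^{-1}$. For the projector, $\xi_\ell=\ell(t^0)$. Property (P2) holds because $\nabla_yd_g(x,y)$ does not change when $x$ moves along a geodesic from $y$. Finally $\nabla_z\phi=\pm\nabla_v|(v,1)|_{g(x)}$ at $v=\nu$, so $H=\pm\nabla_v^2|(v,1)|_{g(x)}$, which is definite.

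Define the square function
\[
Sf=\Big(\sum_T\|f_T\|_2^2\,\frac{\one_T}{|T|}\Big)^{1/2}.
\]

\begin{proposition}[Square function estimate]\label{propA}
There is a constant $C_n$, depending only on $n$, such that for all small $\e_0>0$, up to a negligible error,
\[
\|\cT f\|_{p_*}\lesssim\la^{C_n\e_0}\|Sf\|_{p_*}.
\]
\end{proposition}

\begin{proposition}[Incidence estimates]\label{propB}
For every $\eta>0$,
\[
\|Sf\|_{p_*}\lesssim_\eta\la^\eta\|f\|_2^{1-1/n}\|f\|_{\Ms}^{1/n}.
\]
If $n=3$, then moreover $\|f\|_{\Ms}\lesssim_\eta\la^\eta\|f\|_{\Mb}$.
\end{proposition}

We have $\frac{p_c}{p_*}-1=\frac1n$ and $\frac d2-\frac n{p_*}=0$. So these propositions give \eqref{main} for $\cT$ at $p=p_*$. At $p=p_c$, \eqref{main} is the estimate of Sogge, or of Stein and Tomas. All exponents in \eqref{main} are affine in $1/p$, so H\"older's inequality gives the range in between. This proves Theorems \ref{thm3} and \ref{thmn}, and, after rescaling, the inequality in Theorem \ref{thmE}.

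\subsection{Euclidean inputs and a lemma}\label{sec:tools}

\begin{theorem}[{\cite[Theorem 2]{Te}}]\label{SF}
Let $R\ge1$, and let $\{\zeta_j\}$ be an $R^{-1/2}$-separated subset of the unit ball of $\R^d$. Suppose that $F_j$ has Fourier support in
\[
\{(\zeta,\omega):|\zeta-\zeta_j|\le R^{-1/2},\ |\omega-|\zeta|^2|\le R^{-1}\}.
\]
Then for every $\eta>0$,
\[
\Big\|\sum_jF_j\Big\|_{L^{p_*}(\R^n)}\lesssim_\eta R^\eta\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L^{p_*}(\R^n)} .
\]
\end{theorem}

The theorem in \cite{Te} covers all elliptic quadrics and has a logarithmic loss. It implies the Kakeya maximal conjecture \cite{Ca}, and hence the Nikodym maximal conjecture \cite[Section 4]{Ta99}. That is, let $\mathcal Ng(x)$ be the supremum of the averages of $|g|$ over tubes containing $x$, of a fixed length $\tau$ and width $\sigma\tau$. Then
\begin{equation}\label{nik}
\|\mathcal Ng\|_n\lesssim_\eta\sigma^{-\eta}\|g\|_n,
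\end{equation}
uniformly in $\tau$.

\begin{theorem}[{\cite[Corollary 1.10]{WZ}; see also \cite{GWZ}}]\label{WZ}
Let $\mathbb T$ be a family of essentially distinct unit tubes of width $s$ in a bounded subset of $\R^3$. Suppose that $\sum_{T\subset U}|T|\le m|U|$ for every convex set $U$. Then for every $\eta>0$,
\[
\Big|\bigcup_{T\in\mathbb T}T\Big|\gtrsim_\eta s^\eta m^{-1}\sum_{T\in\mathbb T}|T|.
\]
\end{theorem}

\begin{lemma}\label{dil}
For tubes of length $\tau$ and width $\sigma\tau$, numbers $m_T\ge0$, and $L\ge1$,
\[
\Big\|\sum m_T\one_{LT}\Big\|_q\lesssim_\eta L^n\sigma^{-\eta}\Big\|\sum m_T\one_T\Big\|_q .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the maximal function for tubes of length $L\tau$. For $g\ge0$ we have $\int_{LT}g\le L^n\int_T\mathcal Ng$. Sum in $T$, and use duality and \eqref{nik}.
\end{proof}

\section{Proof of Proposition \ref{propA}}\label{sec:sq}

Put
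\[
\rho=(\la s^2)^{-1}\sim\la^{-2\e_0},\qquad K=\lfloor\rho^{-1/2}\rfloor .
\]
A \emph{scale} is a pair $(\tau,\sigma)$ with $\la\tau\sigma^2=1$ and $\tau,\sigma\le\rho$. Note that $\sigma\ge\la^{-1/2}$. A \emph{$\tau$-tube} is a set
\[
T=\{|t-t_T|\le\tau,\ |z-\ell_T(t)|_\infty\le\tau\sigma\},
\]
where $t_T\in\tau\Z$, $\ell_T(t_T)\in\tau\sigma\Z^d$, and the slope $v_T$ lies in $\sigma\Z^d$. Its \emph{normalized coordinates} are
\[
Y=\frac{z-\ell_T(t)}{\tau\sigma},\qquad\Theta=\frac{t-t_T}\tau .
\]
The $\tau$-tubes of one slope overlap boundedly. They carry a partition of unity $\{\omega_T\}$, each member of which is one fixed smooth bump in normalized coordinates.

A \emph{packet sum of length $\tau$ and order $N$} is a finite sum
\[
u=\sum_Tc_T\,e^{i\la\phi(x,\xi_{\ell_T})}\,b_T(x)
\]
over distinct $\tau$-tubes, where $b_T$ is supported in $T$ and has $C^N$ norm at most $1$ in normalized coordinates. The square function of this representation is $(\sum|c_T|^2\one_T)^{1/2}$.

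The sum is \emph{localized} at $(x_0,v_0)$ if all its tubes lie within $O(\rho)$ of $x_0$ and have slopes within $O(\rho)$ of $v_0$. For such a pair, define $\xi_0$ by $\nu(x_0,\xi_0)=v_0$, and freeze $H=H(x_0,\xi_0)$. The model phase for the slope $v$ is the linear function
\[
P_v(z,t)=\langle Hv,z\rangle-\tfrac t2\langle Hv,v\rangle .
\]
It satisfies
\begin{equation}\label{Pv}
\begin{gathered}
\nabla_z(P_{v'}-P_v)=H(v'-v),\\
(\partial_t+v\cdot\nabla_z)(P_{v'}-P_v)=-\tfrac12\langle H(v'-v),v'-v\rangle .
\end{gathered}
\end{equation}

\subsection{The model estimate}

\begin{lemma}\label{model}
Consider finitely many distinct $\tau$-tubes with bounded slopes. Suppose that $b_T$ is supported in $2T$ and has $C^n$ norm $O(1)$ in normalized coordinates. Then for every $\eta>0$,
\[
\Big\|\sum_Tc_Te^{i\la P_{v_T}}b_T\Big\|_{p_*}\lesssim_\eta\la^\eta\Big\|\Big(\sum_T|c_T|^2\one_T\Big)^{1/2}\Big\|_{p_*}.
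\]
\end{lemma}

\begin{proof}
The time intervals overlap boundedly and $p_*\ge2$, so we may assume that all $t_T$ are equal. Put $z=\tau\sigma Z$ and $v_T=\sigma V$, so that $V\in\Z^d$ and $|V|\lesssim\la^{1/2}$. Up to a constant, the phase becomes $\langle HV,Z\rangle-\frac\Theta2\langle HV,V\rangle$.

Take a Littlewood--Paley decomposition $b_T=\sum_{L\ge1}b_{T,L}$ in normalized coordinates, with $L$ dyadic. The Fourier transform of $b_{T,L}$ is supported in $B(0,2L)$, and
\[
|b_{T,L}|\lesssim L^{-n}w_T,\qquad w_T=(1+|Y|+|\Theta|)^{-10n}.
\]
In the variables $(Z,\Theta)$, the frequencies of $e^{i\la P_{v_T}}b_{T,L}$ have the form
\[
(\zeta,\omega)=\big(HV+\gamma,\ -\tfrac12\langle HV,V\rangle-\gamma\cdot V+\gamma_n\big),\qquad|(\gamma,\gamma_n)|\le2L .
\]
Thus $|\zeta-HV|\le2L$ and $|\omega+\frac12\langle H^{-1}\zeta,\zeta\rangle|\lesssim L^2$.

Split the vectors $V$ into $O(L^d)$ residue classes modulo a large multiple of $L$. Since $H$ is definite, a linear change of variables puts each class in the setting of Theorem \ref{SF}, with $R\lesssim\la$. For fixed $V$ we have $\sum_Tw_T\lesssim1$. So by the Cauchy--Schwarz inequality, the left side of the lemma is
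\[
\lesssim_\eta\la^{\eta}\sum_LL^{d-n}\Big\|\sum_T|c_T|^2w_T\Big\|_q^{1/2}.
\]
The sum in $L$ converges. Finally $w_T\lesssim\sum_{k\ge0}2^{-10nk}\one_{2^kT}$, so Lemma \ref{dil} replaces $w_T$ by $\one_T$.
\end{proof}

\subsection{Comparison of phases}
For a line $\ell$ of slope $v$, put
\[
G_\ell(x)=\phi(x,\xi_\ell)-P_v(x).
\]
This function need not be small. The next lemma says that it is essentially the same for nearby lines.

\begin{lemma}\label{gauge}
Let $(\tau,\sigma)$ be a scale with $\kappa:=K\sigma\le\rho$. Let $\ell,\ell'$ have slopes $v,v'$, and let $x=(z,t)$. Suppose that
\[
|x-x_0|+|v-v_0|\lesssim\rho,\qquad|v'-v|\lesssim\kappa,\qquad|z-\ell(t)|+|z-\ell'(t)|\lesssim\tau\kappa .
\]
Put $\Delta=G_{\ell'}-G_\ell$ and $D=\partial_t+v\cdot\nabla_z$. Then, whenever $j+|\alpha|\ge1$,
\begin{equation}\label{eq:gauge}
\la\,\tau^j(\tau\sigma)^{|\alpha|}\,|D^j\partial_z^\alpha\Delta(x)|\lesssim_{j,\alpha}1 .
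\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\xi_{\ell'}-\xi_\ell$. By (P1),
\[
\nu(x,\xi_\ell)=v+O(\tau\kappa),\qquad\nu(x,\xi_{\ell'})=v'+O(\tau\kappa).
\]
Hence $|\zeta|\lesssim\kappa$, and both frequencies are within $O(\rho)$ of $\xi_0$. Write $B=\partial_\xi\nabla_z\phi$ and $\xi_r=\xi_\ell+r\zeta$. Since $\tau,\kappa\le\rho$, for $0\le r\le1$ we get
\begin{equation}\label{taylor}
\begin{aligned}
\nu(x,\xi_r)&=v+r(v'-v)+O(\rho\kappa),\\
B(x,\xi_r)\zeta&=H(v'-v)+O(\rho\kappa).
\end{aligned}
\end{equation}

\emph{First derivatives.} The second line of \eqref{taylor} and \eqref{Pv} give $|\nabla_z\Delta|\lesssim\rho\kappa\le\sigma$. By (P2) we have $\partial_\xi D\phi=B^{\mathsf T}(v-\nu)$. Therefore
\begin{align*}
D\phi(x,\xi_{\ell'})-D\phi(x,\xi_\ell)&=\int_0^1\langle v-\nu(x,\xi_r),B(x,\xi_r)\zeta\rangle\,dr\\
&=-\tfrac12\langle H(v'-v),v'-v\rangle+O(\rho\kappa^2).
\end{align*}
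By \eqref{Pv}, $|D\Delta|\lesssim\rho\kappa^2\le\sigma^2$. As $\la\tau\sigma^2=1$, this proves \eqref{eq:gauge} when $j+|\alpha|=1$.

\emph{Higher derivatives.} The linear functions $P_v$ now drop out, so every derivative of $\Delta$ of order at least two is $O(|\zeta|)=O(\kappa)$. If $|\alpha|\ge1$ and $j+|\alpha|\ge2$, the left side of \eqref{eq:gauge} is therefore $O(\la\tau^2\sigma\kappa)=O(K\tau)=O(1)$.

Suppose that $\alpha=0$ and $j\ge2$. By (P2), $\partial_\xi D^j\phi(\cdot,\xi_\ell)$ vanishes on $\ell$. Thus $\partial_\xi D^j\phi(x,\xi_r)=O(\kappa)$, and so $D^j\Delta=O(\kappa^2)$. The left side of \eqref{eq:gauge} is $O(\la\tau^2\kappa^2)=O(K^2\tau)=O(1)$.
\end{proof}

\subsection{Passing to shorter tubes}

\begin{lemma}\label{step}
Let $(\tau,\sigma)$ be a scale with $K\sigma\le\rho$, and put $\tau'=\tau/K^2$ and $\sigma'=K\sigma$. Let $u$ be a localized packet sum of length $\tau$ and order $N+2n$, with square function $S$. Then $u$ is also a localized packet sum of length $\tau'$ and order $N$, whose square function $S'$ satisfies
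\[
\|S'\|_{p_*}\lesssim_{\eta,N}\la^\eta\|S\|_{p_*}\qquad\text{for every }\eta>0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: clusters.} Round $v_T$ to the lattice $K\sigma\Z^d$, and round $\ell_T(t_T)$ to $K\tau\sigma\Z^d$. A \emph{cluster} $\fc$ consists of the tubes with the same $t_T$ and the same rounded values. These values define a line $\ell_\fc$ of slope $v_\fc$.

For $T\in\fc$ put $\tilde b_T=e^{i\la(G_{\ell_T}-G_{\ell_\fc})}b_T$. By Lemma \ref{gauge}, $\tilde b_T$ has $C^{N+2n}$ norm $O(1)$ in the normalized coordinates of $T$. We have the identity
\begin{equation}\label{clusters}
u=\sum_\fc e^{i\la\phi(x,\xi_{\ell_\fc})}F_\fc,\qquad F_\fc=\sum_{T\in\fc}c_T\,e^{i\la(P_{v_T}-P_{v_\fc})}\,\tilde b_T .
\end{equation}

\emph{Step 2: the new packets.} Let
\[
D_\fc=\big(\tau'\sigma'\nabla_z,\ \tau'(\partial_t+v_\fc\cdot\nabla_z)\big).
\]
This is the gradient in the normalized coordinates of any $\tau'$-tube $T'$ of slope $v_\fc$. For such a tube put
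\[
c_{\fc,T'}=\max_{|\beta|\le N}\ \sup_{T'}|D_\fc^\beta F_\fc| .
\]
If $c_{\fc,T'}\ne0$, then $T'$ meets a tube of $\fc$. So $\ell_{T'}$ is parallel to $\ell_\fc$, at distance $O(K\tau\sigma)$. Since the slopes agree,
\[
\phi(\cdot,\xi_{\ell_\fc})-\phi(\cdot,\xi_{\ell_{T'}})=G_{\ell_\fc}-G_{\ell_{T'}} .
\]
Apply Lemma \ref{gauge} again, and note that $\tau'\le\tau$ and $\tau'\sigma'\le\tau\sigma$. It shows that $\omega_{T'}e^{i\la\phi(x,\xi_{\ell_\fc})}F_\fc$ is a packet of order $N$ on $T'$, with coefficient $O(c_{\fc,T'})$.

A given $T'$ receives a contribution from only $O(1)$ clusters. Indeed, it determines $v_\fc$, and it determines the time and position of $\fc$ up to $O(1)$ choices. Summing in \eqref{clusters}, we obtain a packet sum of length $\tau'$ with
\[
(S')^2\lesssim\sum_\fc\sum_{T'}c_{\fc,T'}^2\one_{T'} .
\]
Positions and slopes have moved by $O(\rho)$, so the new sum is localized.

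\emph{Step 3: the square function.} For $y=(y',y_n)\in[-2,2]^n$ put
\[
L_\fc y=(\tau'\sigma'y'+\tau'y_nv_\fc,\ \tau'y_n).
\]
By the Sobolev embedding $W^{n,1}\subset L^\infty$ on a cube, every $x\in T'$ satisfies
\[
c_{\fc,T'}\lesssim\sum_{|\beta|\le N+n}\int_{[-2,2]^n}|D_\fc^\beta F_\fc(x+L_\fc y)|\,dy .
\]
For fixed $\fc$ the tubes $T'$ overlap boundedly. By Minkowski's inequality, it suffices to prove that
\begin{equation}\label{goal}
\Big\|\Big(\sum_\fc|D_\fc^\beta F_\fc(\cdot+L_\fc y)|^2\Big)^{1/2}\Big\|_{p_*}\lesssim\la^\eta\|S\|_{p_*}
\end{equation}
for each fixed $y$ and each $|\beta|\le N+n$.

Let $T\in\fc$. By \eqref{Pv} and $\la\tau'\sigma'^2=1$, the operator $D_\fc$ maps $\la(P_{v_T}-P_{v_\fc})$ to a bounded constant vector. In the normalized coordinates of $T$, the operator $D_\fc$ has constant coefficients of size $O(1/K)$, and $L_\fc y$ has size $O(1/K)$. Translation multiplies $e^{i\la P_v}$ by a constant of modulus one. Consequently
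\[
e^{i\la P_{v_\fc}(x)}\,D_\fc^\beta F_\fc(x+L_\fc y)=\sum_{T\in\fc}c_T\,e^{i\la P_{v_T}(x)}\,b_T^\sharp(x),
\]
where $b^\sharp_T$ is supported in $2T$ and has $C^n$ norm $O(1)$.

Multiply these identities by independent random signs, one for each cluster, and add them. Lemma \ref{model} bounds the $L^{p_*}$ norm of the sum by $\la^\eta\|S\|_{p_*}$, for every choice of signs. Khintchine's inequality now gives \eqref{goal}.
\end{proof}

\subsection{The initial decomposition and the iteration}
We start at the scale $(\tau,\sigma)=(\rho,s)$. For each tube $T$ of Section \ref{sec:wave}, write $\cT f_T=\sum_{T'}\omega_{T'}\cT f_T$, where $T'$ runs over the $\rho$-tubes with the slope of $T$. By (W2) we may keep only those $T'$ that meet $CT$. We claim that each term is a packet on $T'$, of any fixed order, with coefficient
\begin{equation}\label{init}
O\big(\rho^{-d/2}|T|^{-1/2}\|f_T\|_2\big).
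\end{equation}

Let $\ell=\ell_{T'}$, and let $y$ belong to the set in (W3). For the extension operator put $y_0=\xi_\ell$. For the projector let $y_0$ be the point of $\ell$ at the height of $y$. In both cases $|y-y_0|\lesssim s$. Consider
\[
\Gamma(t,Z,y)=\varphi\big((\ell(t)+Z,t),y\big)-\phi\big((\ell(t)+Z,t),\xi_\ell\big).
\]
At $(Z,y)=(0,y_0)$ we have, for all relevant $t$,
\[
\partial_t\Gamma=0,\qquad\partial_Z\Gamma=0,\qquad\partial_t\partial_y\Gamma=0 .
\]
For the extension operator this follows from (P2). For the projector, $y_0$ and $(\xi_\ell,t^0)$ lie on the geodesic $\ell$, on the same side of $x$. Their distance functions therefore have the same gradient along $\ell$. Also $\nabla_yd_g(x,y_0)$ is constant as $x$ moves along $\ell$.

By Taylor's theorem, for $|Z|\lesssim s$,
\[
|\partial_t^{j+1}\Gamma|\lesssim s^2,\qquad|\partial_t^j\partial_Z\Gamma|\lesssim s\qquad(j\ge0),
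\]
and all other derivatives are $O(1)$. Since $\la\rho s^2=1$, all derivatives of $\la\Gamma$ of positive order are bounded in the normalized coordinates of $T'$. By (W3),
\[
\la^{d/2}\|f_T\|_1\lesssim(\la s)^{d/2}\|f_T\|_2\sim\rho^{-d/2}|T|^{-1/2}\|f_T\|_2 .
\]
Differentiating under the integral in \eqref{T} proves the claim.

Each $T'$ arises from $O(1)$ tubes $T$. Group the tubes $T'$ by position and slope, to accuracy $\rho$. Up to a negligible error, this writes $\cT f$ as a sum of $O(\rho^{-2n})$ localized packet sums of length $\rho$ and order $2n\lceil1/\e_0\rceil$. By \eqref{init} and Lemma \ref{dil}, the square function $S_0$ of each satisfies
\[
\|S_0\|_{p_*}\lesssim\rho^{-d/2}\la^{\e_0}\|Sf\|_{p_*}.
\]

Fix one of these sums $u$, and apply Lemma \ref{step} with $\eta=\e_0^2$ for as long as $K\sigma\le\rho$. The process stops after $J\le1/\e_0$ steps, and the final square function satisfies $\|S_J\|_{p_*}\lesssim\la^{\e_0}\|S_0\|_{p_*}$. At the final scale $\sigma>\rho/K$, so only $O(K^d)$ slopes occur. The Cauchy--Schwarz inequality gives $|u|\lesssim K^{d/2}S_J$ pointwise. Altogether,
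\[
\|\cT f\|_{p_*}\lesssim\rho^{-2n-d/2}K^{d/2}\la^{2\e_0}\|Sf\|_{p_*},
\]
up to a negligible error. This proves Proposition \ref{propA}. \qed

\section{Proof of Proposition \ref{propB}}\label{sec:inc}

Write $m_T=\|f_T\|_2^2$, $\Lambda=\|f\|_{\Ms}^2$ and $\Lambda_0=\|f\|_{\Mb}^2$.

\subsection{Unions of tubes}
Let $g\ge0$ with $\|g\|_n=1$, and let $g_T$ be its average on $T$. The union of the tubes with $g_T>r$ is contained in $\{\mathcal Ng>r\}$. By \eqref{nik}, its measure is $O(\la^\eta r^{-n})$. Using (W1) and \eqref{star},
\begin{align*}
\int(Sf)^2g&=\int_0^\infty\sum_{T:\,g_T>r}m_T\,dr\\
&\lesssim\int_0^\infty\min\{\|f\|_2^2,\ \la^\eta\Lambda r^{-n}\}\,dr\lesssim\la^\eta\|f\|_2^{2-2/n}\Lambda^{1/n}.
\end{align*}
Since $\|Sf\|_{p_*}^2=\|(Sf)^2\|_q$, duality gives the first assertion.

\subsection{Convex sets in dimension three}
We first record that
\begin{equation}\label{convex}
\sum_{T\subset U}m_T\lesssim\Lambda_0|U|\qquad\text{for every convex }U.
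\end{equation}
This is the comparison used in \cite[Lemma 2.8]{GWX}. To check it, we may take $U$ to be the convex hull of the tubes it contains. Let $U_t$ be its slice at height $t$, and let $W=U_0-U_0$. Convexity gives $U_1-U_1\subset2W$ and $|W|\lesssim|U|$. So the intercepts and the slopes of the tubes in $U$ lie in two translates of $3W$. By John's theorem, $3W$ lies in a rectangle of comparable volume whose sides are $\gtrsim s$.

Hence only $O(1)$ of the pieces $f_\Box$ of that shape contribute to the $f_T$ with $T\subset U$. Applying (W1) to these pieces gives \eqref{convex}.

Now let $n=3$, and let $U$ be any union of tubes. By \eqref{convex}, $m_T\lesssim\Lambda_0|T|$. There are $O(s^{-4})$ tubes and $|U|\gtrsim s^2$, so those with $m_T\le s^{6}\Lambda_0$ contribute $O(\Lambda_0|U|)$. The other tubes in $U$ fall into $O(\log\la)$ essentially distinct families $\mathbb T$, on each of which $m_T\sim\mu$ for some $\mu$.

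By \eqref{convex}, such a family satisfies the hypothesis of Theorem \ref{WZ} with $m\lesssim\Lambda_0|T|/\mu$. Therefore
\[
|U|\gtrsim_\eta s^\eta\,\frac{\mu\,\#\mathbb T}{\Lambda_0}.
\]
Summing over the families gives $\sum_{T\subset U}m_T\lesssim_\eta\la^\eta\Lambda_0|U|$. This is the second assertion. \qed

\section{Sharpness examples}\label{sec:ex}

We prove Theorem \ref{thmsharp} and the last sentence of Theorem \ref{thmE}. Put $\delta=\la^{-1/2}$. For the projector, choose $x^0,y^0$ so that the leading term of the amplitude does not vanish there.

Let $\ell(t)=a+tv$ be close to a fixed admissible line, which we take to be the $t$-axis after a shear. We attach to $\ell$ the function
\[
f_\ell(y)=\delta^{-d/2}e^{-i\la r_\ell(y)}\,b\Big(\frac{y'-\ell(y_n)}\delta,\,y_n-t^0\Big)
\]
for the projector, and
\[
f_\ell(\xi)=\delta^{-d/2}e^{-i\la a\cdot\xi}\,b\Big(\frac{\xi-\xi_\ell}\delta\Big)
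\]
for the extension operator. Here $b\ge0$ is a fixed bump with small support. The function $r_\ell$ is the arclength of the nearest point on $\ell$, increasing from $x^0$ towards $y^0$.

For $x,y$ within $c\delta$ of $\ell$ we have $d_g(x,y)=r_\ell(y)-r_\ell(x)+O(c^2\delta^2)$. So in both cases $|\cT f_\ell|\gtrsim\delta^{-d/2}$ on a tube about $\ell$ of length $\sim1$ and width $\sim\delta$. Integration by parts shows that the $f_\ell$ are almost orthogonal for $\delta$-separated lines. It also shows that a cutoff defining $f_T$ or $f_\Box$ annihilates $f_\ell$, up to a negligible error, unless $\ell$ lies in a fixed enlargement of its support.

Given a $\delta$-separated family $\mathcal L$ of lines, put
\[
f=(\#\mathcal L)^{-1/2}\sum_{\ell\in\mathcal L}\pm f_\ell ,
\]
so that $\|f\|_2\lesssim1$. Let $\Omega$ be the union of the tubes just described. For random signs the expectation of $\|\cT f\|^2_{L^2(\Omega)}$ is $\gtrsim1$. By H\"older's inequality, some choice of signs therefore gives
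\begin{equation}\label{lower}
\|\cT f\|_p\gtrsim|\Omega|^{\frac1p-\frac12}\qquad(p\ge2).
\end{equation}
For any signs, $\|f_\Box\|_2^2$ is bounded by a constant times the proportion of $\mathcal L$ that lies in the enlarged cutoff, up to a negligible error. The same holds for $\|f_T\|_2^2$.

\begin{example}[All lines]
Let $\mathcal L$ be a $\delta$-net in an open set of lines. Then $\|f_\Box\|_2^2\lesssim(s_1\cdots s_d)^2$, so $\|f\|_{\Mb}\lesssim1$. Also $\|f_T\|_2^2\lesssim s^{2d}$, and each point lies in $O(s^{-d})$ tubes, so $\|f\|_{\Ms}\lesssim1$. By \eqref{lower}, the estimate \eqref{main} forces $\frac d2-\frac np\ge0$, that is, $p\ge p_*$.
\end{example}

\begin{example}[Lines in a quadric]
Let $k=1$ if $n=4$, and $k=2$ if $n\ge5$. Write points of $\R^{k+2}\subset\R^d$ as $(z_1,z_2,z_3)\in\R^k\times\R\times\R$. For small $(a,b,c)\in\R^k\times\R^k\times\R$, consider the line
\begin{equation}\label{lines}
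\ell(t)=\big(a,\ c,\ |a|^2\big)+t\big(b,\ |b|^2,\ 2a\cdot b-c\big).
\end{equation}
It lies in the quadric $z_3=|z_1|^2-tz_2$, which has codimension $d-k-1$ in $\R^n$. Let $\mathcal L$ correspond to a $\delta$-net of parameters. Then $|\Omega|\lesssim\delta^{d-k-1}$.

\smallskip
\noindent\emph{Claim.} Let $W\subset\R^{k+2}$ be a symmetric convex body containing $B(0,\delta)$. The set of parameters for which the intercept and the slope of \eqref{lines} lie in two given translates of $W$ has measure $O(\delta^{k/2-1}|W|)$.
\smallskip

To prove this, we may assume that $W$ is an ellipsoid. Let $E$ be its projection to the $z_1$ variables, and let $W_0\subset\R^2$ be its section by $z_1=0$. Let $r_1\ge r_2\gtrsim\delta$ be the semiaxes of $W_0$. Then $|W|\sim|E|r_1r_2$. The centers of the parallel sections depend linearly on $z_1$, so there is a linear map $L\colon\R^k\to\R^2$ with
\[
W\subset\{(z_1,Lz_1+w):z_1\in E,\ w\in W_0\}.
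\]
Thus $b$ lies in a fixed translate of $E$, and each of
\[
(c,|a|^2)-La,\qquad(|b|^2,2a\cdot b-c)-Lb
\]
lies in a fixed translate of $W_0$.

The second coordinate of the first vector confines $a$ to a set of the form $\{a:||a-a_0|^2-r|\le r_1\}$. For $k\le2$ this set has measure $O(r_1^{k/2})$. Now fix $a$ and $b$. As $c$ varies, the first vector moves horizontally and the second moves vertically. In one of these two directions, all chords of $W_0$ have length $O(r_2)$. So the total measure is
\[
\lesssim|E|\,r_1^{k/2}r_2\lesssim\delta^{k/2-1}|W|,
\]
which proves the claim.

A rectangle $\widetilde W\subset\R^d$ centered at the origin, with sides at least $2\delta$, satisfies $|\widetilde W|\gtrsim\delta^{d-k-2}|\widetilde W\cap\R^{k+2}|$. Apply the claim to a fixed dilate of $\widetilde W\cap\R^{k+2}$. This gives
\[
\|f\|_{\Mb}^2\lesssim\delta^{k/2-1}\,\delta^{-(d-k-2)}=\delta^{-(d-\frac{3k}2-1)} .
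\]
The bound holds in the other charts as well, since the transition maps are projective and so preserve convexity.

Insert this bound and \eqref{lower} into the $p$th power of \eqref{main}, and let $\e\to0$. Comparing powers of $\delta^{-1}$, we find
\[
(d-k-1)\frac{p-2}2\le d(p-2)-2+\frac12\Big(d-\frac{3k}2-1\Big)\Big(\frac4d-(p-2)\Big).
\]
This simplifies to
\[
p-2\ge\frac{4(3k+2)}{(5k+4)\,d}.
\]
For $k=1$ and $d=3$ it reads $p\ge\frac{74}{27}$. For $k=2$ it reads $p\ge2+\frac{16}{7(n-1)}$. The proof of Theorem \ref{thmsharp} is complete.
\end{example}

\end{document}
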